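\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{exas}[equation]{Examples}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\djs}{\mathit{DJ}}
\newcommand{\Fl}{\mathit{Fl}}
\newcommand{\Dis}{\mathit{Dis}}
\newcommand{\col}{\operatorname{colim}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Om}{\varOmega}
\newcommand{\Si}{\varSigma}
\newcommand{\uS}{\widetilde{\varSigma}}
\newcommand{\La}{\varLambda}
\newcommand{\Ga}{\varGamma}
\newcommand{\sm}{\setminus}
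\newcommand{\emp}{\varnothing}

\begin{document}
\title{Graph products, diagonal arrangements, and loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panov, Ray and Vogt modelled the loops on the Davis-Januszkiewicz space
$\djs(K)$ by a graph product of groups when $K$ is a flag complex, and
by a homotopy colimit in general. We prove that $\Om\djs(K)$ has the
homotopy type of a graph product for every $K$. The additional vertex
groups are free on explicit complexes built from permutohedra, and the
graph depends only on the number of vertices of $K$. The result is
integral, and extends to all polyhedral products, with no connectivity
or finiteness assumptions. We deduce a decomposition of the loops on any
moment-angle complex into explicit looped suspensions, and show that
this loop space is a product of spheres and loops on spheres if and only
if the complement of the real diagonal arrangement of $K$ is stably a
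wedge of spheres. The proofs rest on a suspension splitting for the
homotopy fibre of an inclusion of polyhedral products. We also show that
our equivalence cannot be made multiplicative in general.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of this work is to determine the homotopy type of the loop
space of a polyhedral product, for an arbitrary simplicial complex $K$
on a set $V$ of $m$ vertices.

Our starting point is the paper \cite{prv} of Panov, Ray and Vogt. Let
$G$ be the cyclic group $C_2$, the infinite cyclic group, or the circle
group $T$. The polyhedral product $(BG,*)^K$ is then the real, exterior,
or complex Davis-Januszkiewicz space $\djs(K)$. Those authors prove that
$\Om\djs(K)$ is modelled by the homotopy colimit, in topological groups,
of the exponential diagram $G^K\colon\sigma\mapsto G^\sigma$. When $K$
is flag they replace it by the strict colimit, which is a graph product
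of copies of $G$. For other complexes they estimate the connectivity of
the comparison map $h_K\colon\Om\djs(K)\to\col G^K$, and leave the
homotopy type of the loop space undetermined.

Much has since been learnt, especially about the moment-angle complex
$\ZK=(D^2,S^1)^K$, which satisfies $\Om\djs_\bC(K)\simeq
T^m\times\Om\ZK$. The flag case is developed by Panov and Theriault
\cite{pt}, Cai \cite{cai}, and Vylegzhanin \cite{vy}, and Stanton gives
integral decompositions for skeleta of flag complexes \cite{st1} and for
$2$-dimensional complexes \cite{st2}. For arbitrary $K$, the explicit
decompositions known to us are homological, stable, or local. The
Poincar\'e series of $\Om\djs_\bC(K)$ is given by work of Backelin
\cite{ba} and Berglund \cite{be}. Dobrinskaya \cite{do} relates loops on
polyhedral products to diagonal arrangements, and obtains a stable
splitting when the constituent spaces are suspensions. The closest
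result to ours is due to Stanton and Vylegzhanin \cite{sv1}, who show
that $\Om\ZK$ becomes a product of spheres and loops on spheres after
inverting a finite set of primes, bounded by $2^{m2^{2^m}}$. They also
compute the Poincar\'e series of loops on simply connected polyhedral
products, and in \cite{sv2} reduce the study of loop homology algebras
to complexes with complete $1$-skeleton.

We give an answer which is integral and unstable, and holds for every
$K$. To each full subcomplex $K_J$ we assign a finite complex
$\La(K_J)$. Its cells, apart from the basepoint, are the faces of the
permutohedron indexed by ordered partitions of $J$ into simplices of $K$
whose last block contains a chosen vertex. Given pointed CW-complexes
$A_i$, let $\Ga(K;A)$ be generated by the free groups on the spaces
\[
Q_J=\La(K_J)\wedge\bigwedge_{i\in J}A_i,\qquad J\subseteq V,\quad |J|\geq2,
\]
subject to the relations that the groups indexed by disjoint sets
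commute. Our main result, Theorem \ref{general}, is the homotopy
equivalence
\begin{equation}\label{headline}
\Om(X,X')^K\;\simeq\;\prod_{i\in V}\Om X_i\times\Ga(K;A)
\end{equation}
for all pointed CW-pairs $(X_i,X_i')$, where $A_i$ is the homotopy fibre
of $X_i'\to X_i$. In particular, $\Om\djs(K)\simeq G^m\times\Ga(K;G)$ in
all three cases. So a strict colimit over a flag complex describes the
homotopy type of $\Om\djs(K)$ whether or not $K$ is flag.

When the $Q_J$ are connected, we decompose $\Ga(K;A)$ into loops on
suspensions of their smash products, with multiplicities which do not
depend on $K$. This realises Berglund's formula by a homotopy
equivalence. It also gives a necessary and sufficient condition for
$\Om\ZK$ to be a product of spheres and loops on spheres, integrally or
at any set of primes, and removes one exponential from the bound of
\cite{sv1}.

The models of \cite{prv} are multiplicative, whereas \eqref{headline} is
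an equivalence of spaces. This is unavoidable: we show that $\Om\ZK$
need not be multiplicatively equivalent to any graph product of free
groups. When the $A_i$ are connected we prove two supplements, which we
do not claim otherwise. The equivalence is then natural, and there is a
loop map from the free product of the free groups on the $Q_J$ to
$\Om(CA,A)^K$ with a right homotopy inverse.

The sections are arranged as follows. Section \ref{prer} contains three
elementary lemmas. In Section \ref{diag} we introduce the complexes
$\La(K)$, and identify them as the pieces of a suspension splitting of
the diagonal arrangement complement. The main work is in Section
\ref{fibr}, where we split the suspension of the homotopy fibre of
$(CA,A)^{K'}\to(CA,A)^K$ for every subcomplex $K'$. We deduce
\eqref{headline} in Section \ref{flag}, and discuss multiplicative
structure there. Section \ref{prod} treats product decompositions.

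We work with $k$-spaces. Our path spaces have the homotopy types of
CW-complexes \cite{mi}, so weak equivalences between them are homotopy
equivalences. We write $\fib(f)$ for the homotopy fibre of $f\colon X\to
Y$, which consists of pairs $(\gamma,x)$ with $\gamma$ a path from $*$
to $f(x)$, and $PY$ for the space of paths starting at $*$. The reduced
suspension is $\Si X$, and the unreduced suspension $\uS X$ is based at
the pole with parameter $0$. The cone $CA$ is $[0,1]\wedge A$; its
points are written $ta$, where $0a=*$ and $1a=a$. We put $X/\emp=X_+$,
$A^I=\prod_{i\in I}A_i$ and $A^{\wedge I}=\bigwedge_{i\in I}A_i$. Unless
otherwise stated, homology has coefficients in an arbitrary field $k$. A
{\it homology equivalence\/} induces isomorphisms for every field, or
equivalently for $\bZ$.

The polyhedral product $(X,X')^K$ consists of those $x\in\prod_{i\in
V}X_i$ for which $\{i:x_i\notin X_i'\}$ is a face of $K$. We assume that
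$K$ contains every singleton of $V$. A subcomplex $K'\subseteq K$ may
omit vertices, but its polyhedral product is still formed in
$\prod_{i\in V}X_i$. The exception is the full subcomplex $K_J$, which
we regard as a complex on $J$. As in \cite{prv}, $\Fl(K)$ denotes the
flag complex with the same $1$-skeleton as $K$, and $\partial(m)$ the
boundary of the simplex $2^V$.

\section{Homotopical prerequisites}\label{prer}

The facts in this section are standard in nature, and we prove them in
the forms we need. The first allows us to argue homologically in the
real and exterior cases, where our spaces are not simply connected.

\begin{lem}\label{susp}
If $f\colon\Si X\to\Si Y$ is a homology equivalence, then $\Si X$ and
$\Si Y$ are homotopy equivalent, and some map $\Si Y\to\Si X$ induces
$f_*^{-1}$.
\end{lem}
\begin{proof}
Up to homotopy, a suspension is the wedge of a bouquet of circles and a
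simply connected complex. The former carries $H_1$, and the latter the
higher homology. So the two bouquets have equally many circles, and the
component of $f$ between the simply connected summands is a homotopy
equivalence. For the required map, use its inverse on the simply
connected summand, and send each circle to a loop representing the
appropriate integral homology class.
\end{proof}

\begin{lem}\label{idem}
Let $e_1,\dots,e_n$ be commuting idempotent self-maps of a pointed
CW-complex $X$, whose images are subcomplexes, and let $\widehat
X=X/\bigcup_ie_iX$. There is a map $j\colon\Si\widehat X\to\Si X$,
natural up to homotopy, which carries $\widetilde H_*(\widehat X)$
isomorphically onto $\bigcap_i\ker e_{i*}\subseteq\widetilde H_*(X)$.
\end{lem}
\begin{proof}
The element $1-\Si e_1$ of the group $[\Si X,\Si X]$ restricts trivially
to $\Si e_1X$, so it factors through $\Si(X/e_1X)$. The factorisation is
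unique because $e_1X$ is a retract. The remaining idempotents descend to
$X/e_1X$, and iteration gives a map $j$ with
$j_*q_*=\prod_i(1-e_{i*})$, where $q\colon X\to\widehat X$ is the
quotient map. Each stage collapses a retract, so $q_*$ is onto. Since
$q_*j_*q_*=q_*$, it follows that $q_*j_*=1$.
\end{proof}

\begin{lem}\label{sect}
Let $r\colon E\to B$ be a pointed map with a section $s$, not
necessarily pointed, and let $\lambda$ be a path in $r^{-1}(*)$ from $*$
to $s(*)$. Then the composite
\[
\Om\fib(r)\longrightarrow\Om E\longrightarrow\fib(s),
\]
whose second map is $\nu\mapsto(\nu\cdot\lambda,*)$, is a homotopy
equivalence.
\end{lem}
\begin{proof}
The fibre $\varPhi$ of the fibration $\fib(s)\to B$ consists of the
paths from $*$ to $s(*)$, and appending $\lambda$ gives an equivalence
$\Om E\to\varPhi$. Applying $r$ to paths defines a map $\fib(s)\to PB$
of fibrations over $B$. It forms a homotopy pullback square with its
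restriction $\varPhi\to\Om B$, which corresponds to $\Om r$. Since $PB$
is contractible, the homotopy fibre of $\Om r$ maps by an equivalence to
$\fib(s)$.
\end{proof}

We also use the fact that $\Om E\simeq\Om\fib(r)\times\Om B$, by loop
multiplication, whenever $\Om r$ has a right homotopy inverse.

\section{Permutohedra and diagonal arrangements}\label{diag}

The permutohedron is the convex hull in $\bR^V$ of the bijections
$V\to\{1,\dots,m\}$. Its faces of dimension $m-s$ correspond to the
ordered partitions $\omega=(\sigma_1|\dots|\sigma_s)$ of $V$ into
nonempty blocks, and inclusion corresponds to refinement. We identify it
with the order complex of its face poset. Let $P(K)$ be the subcomplex
given by the partitions whose blocks lie in $K$, and let
\[
D(K)=\{x\in\bR^V:x^{-1}(t)\in K\text{ for all }t\in\bR\}
\]
be the complement of the real {\it diagonal arrangement\/} of $K$.

Listing the level sets of $x\in\bR^V$ by increasing value gives an
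ordered partition. The points whose partitions refine $\omega$ form an
open convex set containing the face $\omega$, and these open sets have
the same nerve as the faces. So every subcomplex of the permutohedron
includes by a homotopy equivalence into the corresponding open subset of
$\bR^V$. In particular $P(K)\simeq D(K)$; this model appears in
\cite{do} and \cite{ptr}.

\begin{defn}\label{lambda}
For $v\in V$, let $P'(K,v)\subseteq P(K)$ be the subcomplex of
partitions whose last block does not contain $v$, and let
$\La(K,v)=P(K)/P'(K,v)$.
\end{defn}

We may normalise by $x_v=0$. Then $\La(K,v)$ is naturally equivalent to
the mapping cone of the inclusion $D'\subseteq D$ of open subsets of
$\bR^{V\sm v}$, where
\begin{equation}\label{slice}
D=D(K)\cap\{x_v=0\}\quad\text{and}\quad
D'=\{x\in D:x_i>0\text{ for some }i\}.
\end{equation}

\begin{exas}\label{exone}
If $K$ is discrete, then $\La(K,v)$ consists of $(m-1)!$ points and a
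basepoint. If $m\geq2$ and $K$ is $2^V$ or $\partial(m)$, then $D'$ is
contractible; so $\La(K,v)$ is contractible in the first case, and
equivalent to $S^{m-2}$ in the second.
\end{exas}

For $B\subseteq V$, restriction of partitions defines a map
$\rho_B\colon P(K)\to P(K_{V\sm B})\times P(K_B)$, where $P(K_\emp)$ is
a point. When $v\notin B$, it induces
\[
q_B\colon P(K)_+\longrightarrow\La(K_{V\sm B},v)\wedge P(K_B)_+.
\]

\begin{prop}\label{psplit}
The sum of the maps $\Si q_B$, in any order, is a homology equivalence
\[
\Si P(K)_+\longrightarrow
\bigvee_{B\subseteq V\sm v}\Si\La(K_{V\sm B},v)\wedge P(K_B)_+.
\]
\end{prop}
\begin{proof}
Let $B(\omega)$ be the union of the blocks of $\omega$ which follow the
block of $v$. It can only grow under refinement, so the conditions
$|B(\omega)|\geq n$ filter $P(K)$ by subcomplexes. We filter the target
by $|B|\geq n$. The map $q_B$ collapses the face $\omega$ unless
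$B(\omega)\subseteq B$, so the sum preserves filtrations. Concatenation
of partitions identifies the $n$th filtration quotient of $P(K)_+$ with
the wedge of the spaces $\La(K_{V\sm B},v)\wedge P(K_B)_+$ for $|B|=n$,
and each such $q_B$ becomes the projection onto its summand. Hence the
sum is a homology equivalence on every filtration quotient.
\end{proof}

\begin{cor}\label{indep}
For any vertices $v$ and $v'$ we have $\Si\La(K,v)\simeq\Si\La(K,v')$.
After smashing with a connected complex $X$, there is such an
equivalence which is natural up to homotopy in $K$ and $X$.
\end{cor}
\begin{proof}
Let $M\subseteq H_*(P(K))$ be the common kernel of the $\rho_{B*}$ for
$B\neq\emp,V$. Since $\rho_B$ and $\rho_{V\sm B}$ have the same kernel,
it suffices to take $v\notin B$. We claim that $M$ is the common kernel
of the $q_{B*}$ for $B\neq\emp$. One inclusion holds because $q_B$
factors through $\rho_B$. For the other, Proposition \ref{psplit} for
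$K_{V\sm B}$ shows that a class $\rho_{B*}z$ is detected by the maps
$q_{B'}\wedge1$, and $(q_{B'}\wedge1)\rho_B$ factors through $q_{B\cup
B'}$.

So $q_\emp$ maps $M$ isomorphically onto $\widetilde H_*(\La(K,v))$ for
every $v$. Lemma \ref{susp} provides a map $\Si\La(K,v)\to\Si P(K)_+$
inducing the inverse isomorphism. Its composite with the quotient map to
$\Si\La(K,v')$ is a homology equivalence, and Lemma \ref{susp} applies
again. After smashing with $X$ all the spaces are simply connected, so
we may instead use the homotopy inverse of the natural map of
Proposition \ref{psplit}.
\end{proof}

We choose a vertex in each nonempty $J\subseteq V$ once and for all, and
write $\La(K_J)$ for the resulting complex. Proposition \ref{psplit},
Lemma \ref{susp} and induction give
\begin{equation}\label{dsplit}
\Si D(K)_+\;\simeq\;\bigvee\Si\La(K_{J_1})\wedge\dots\wedge\La(K_{J_s}),
\end{equation}
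where the wedge runs over the unordered partitions $\{J_1,\dots,J_s\}$
of $V$. This should be compared with the decomposition of compactified
arrangements in \cite{zz}, and with the splitting which Iriye and
Kishimoto \cite{ik} obtain under a dimension hypothesis.

If $K\neq2^V$, let $\varDelta_K$ be the simplicial complex whose
simplices are those sets of missing faces of $K$ which fail to form a
connected hypergraph on the whole of $V$. These complexes underlie
Berglund's formula \cite{be}, and are related to arrangements in
\cite{bbh}. We regard the empty space as $S^{-1}$.

\begin{prop}\label{dual}
If $K\neq2^V$, then $\La(K)$ is Spanier-Whitehead $(m-1)$-dual to
$\Si\uS|\varDelta_K|$.
\end{prop}
\begin{proof}
Let $\cA$ be the complement of $D$ in $\bR^{V\sm v}$, and $O$ the
non-positive orthant. Then $D'$ is the complement of $\cA\cup O$. By
duality for subpolyhedra of $S^{m-1}$, the mapping cone of $D'\subseteq
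D$ is $(m-1)$-dual to the quotient $O^+/(O\cap\cA)^+$ of one-point
compactifications. Now $O$ is the infinite cone on a simplex $\delta$,
so this quotient is equivalent to $\Si\uS(\delta\cap\cA)$. The diagonal
subspaces of the missing faces cover $\delta\cap\cA$ by convex
polytopes. A set of them has no common point if its hypergraph connects
$V$. Otherwise, the vector equal to $0$ on the component of $v$ and to
$-1$ elsewhere provides one. The nerve of the cover is therefore
$\varDelta_K$.
\end{proof}

\section{Homotopy fibres of inclusions}\label{fibr}

We fix pointed CW-complexes $A_i$ for $i\in V$, and write
$Z_S=(CA,A)^{K_S}$ and $Z=Z_V$. For $R\subseteq S\subseteq V$, the
coordinate projection $Z_S\to Z_R$ is a retraction, and we define
\[
N(S,R)=\Om\fib(Z_S\to Z_R).
\]
In this section we abbreviate $N(V,V\sm I)$ to $N_I$; thus $N_\emp$ is
contractible. Our aim is to describe the homotopy fibre of
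$(CA,A)^{K'}\to Z$ in terms of the $N_I$. We do so by comparing two
homology theories, defined on a larger family of subspaces of $Z$.

Let $\cP$ be the set of pairs $(\sigma,S)$ with $\sigma\in K$ and
$\sigma\subseteq S\subseteq V$, ordered by inclusion in both entries. An
{\it ideal\/} is a downward closed subset, and $\langle\sigma,S\rangle$
denotes the ideal generated by $(\sigma,S)$. For an ideal $w$, let
$Z(w)$ be the subcomplex of points $z\in Z$ for which
\[
\big(\{i:z_i\notin A_i\},\;\{i:z_i\neq*\}\big)\in w,
\]
and let $F(w)\subseteq PZ$ consist of the paths which end in $Z(w)$. For
example, $Z\langle\sigma,S\rangle$ is $(CA)^\sigma\times A^{S\sm\sigma}$.

\begin{cons}\label{sched}
For $I\subseteq V$ and $x\in\bR^I$, write $x[t]=\{i\in I:|x_i-t|<1\}$.
We define
\begin{align*}
\varPi_I&=\{x\in(-\infty,1]^I:x[t]\in K\text{ for all }t\leq0\},\\
\varPi_I(w)&=\{x\in\varPi_I:(x[0],\{i:x_i>-1\})\in w\}.
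\end{align*}
Let $\phi\colon[-\infty,\infty]\to[0,1]$ be $0$ up to $-1$, linear on
$[-1,1]$, and $1$ thereafter. Given $a\in A^I$ and $x\in\varPi_I$, we
obtain a path $\pi_{a,x}\colon[-\infty,0]\to Z_I\subseteq Z$ by
\[
\pi_{a,x}(t)_i=\phi(x_i-t)\,a_i.
\]
It starts at $a$, and ends in $Z(w)$ if $x\in\varPi_I(w)$. Order $V$,
let $\xi=(-2,-4,\dots)\in\varPi_I$, and let $\lambda_a$ be the reverse
of $\pi_{a,\xi}$, which runs from $*$ to $a$. After reparametrising by
$[0,1]$, concatenation defines maps
\[
\theta_I\colon N_I\times A^I\times\varPi_I(w)\longrightarrow F(w),
\qquad(\nu,a,x)\longmapsto\nu\cdot\lambda_a\cdot\pi_{a,x},
\]
natural in $w$. Here $\nu$ also denotes its image in $\Om Z$.
\end{cons}

One may think of $x$ as a timetable, according to which the $i$th
coordinate slides from $a_i$ to the basepoint during the interval
$(x_i-1,x_i+1)$. The clock stops at time $0$.

The spaces $\varPi_I(w)$ are subcomplexes of the subdivision of $\bR^I$
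by the hyperplanes $x_i\in\bZ$ and $x_i-x_j\in\bZ$. The inclusions
between the $F(w)$ are closed cofibrations, being pullbacks of closed
cofibrations along fibrations \cite[Theorem 12]{str}. Both constructions
preserve unions and intersections of ideals. So their relative homology
groups, on pairs of ideals $w'\subseteq w$, satisfy excision and have
exact sequences for triples.

Deleting the $i$th coordinate defines a map
$d_i\colon\varPi_I(w)\to\varPi_{I\sm i}(w)$. We put
\[
M_I(w,w')=\bigcap_{i\in I}\ker d_{i*}\;\subseteq\;
H_*(\varPi_I(w),\varPi_I(w')).
\]
Similarly, $\widehat H(A^I)\subseteq H_*(A^I)$ denotes the common kernel
of the maps which delete a coordinate. It projects isomorphically onto
$\widetilde H_*(A^{\wedge I})$.

\begin{lem}\label{exact}
The groups $M_I(w,w')$ satisfy excision, and have exact sequences for
triples.
\end{lem}
\begin{proof}
Define $s_i\colon\varPi_{I\sm i}(w)\to\varPi_I(w)$ by inserting
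$x_i=\min(0,\min_jx_j)-2$. Then $d_is_i=1$. For $i\neq j$ we have
$d_id_j=d_jd_i$, and $d_is_j$ is linearly homotopic to $s_jd_i$ for all
$w$ simultaneously. In homology it follows that
$\epsilon=\prod_{i\in I}(1-s_{i*}d_{i*})$, taken in a fixed order,
satisfies $d_{i*}\epsilon=0$ for every $i$. It is the identity on $M_I$,
and is therefore a projection onto $M_I$. It commutes with inclusions
and connecting homomorphisms, whence the result.
\end{proof}

\begin{lem}\label{slide}
For $(\sigma,S)\in\cP$, the inclusion
$\langle\emp,S\sm\sigma\rangle\subseteq\langle\sigma,S\rangle$ induces
homotopy equivalences on $F$ and on every $\varPi_I$.
\end{lem}
\begin{proof}
For $F$ this holds because cones are contractible. On
$\varPi_I\langle\sigma,S\rangle$, each coordinate outside $\sigma$ is
either equal to $1$ or at most $-1$. So the set $U(x)=\{i\in
I\sm\sigma:x_i=1\}$ is locally constant. For $0\leq u\leq1$, let $x^u$
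be obtained by subtracting $2u$ from the coordinates outside $U(x)$. For
$t\leq0$ we have $x^u[t]=x[t+2u]\sm U(x)$. This lies in $K$ if
$t+2u\leq0$, and is contained in $\sigma$ otherwise. Thus
$x^u\in\varPi_I$. The homotopy preserves both
$\varPi_I\langle\sigma,S\rangle$ and
$\varPi_I\langle\emp,S\sm\sigma\rangle$, and ends in the latter.
\end{proof}

\begin{prop}\label{compare}
For all ideals $w'\subseteq w$, the maps $\theta_I$ induce an isomorphism
\[
\varTheta\colon\bigoplus_{I\subseteq V}
H_*(N_I)\otimes\widehat H(A^I)\otimes M_I(w,w')
\longrightarrow H_*(F(w),F(w')).
\]
\end{prop}
\begin{proof}
By excision, the assertion depends only on the set $w\sm w'$, which we
call {\it good\/} when it holds. By Lemma \ref{exact} and the Five
Lemma, if two of the three differences in a triple of ideals are good,
then so is the third. It therefore suffices to prove that every
singleton is good. We begin with two families of good sets.

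Firstly, let $p=(\tau,R)\in\cP$, and suppose that $i\notin R$ and
$\tau\cup i\in K$. We claim that
\begin{equation}\label{domino}
c_p=\{(\tau,R\cup i),\;(\tau\cup i,R\cup i)\}
\end{equation}
is good. By Lemma \ref{slide}, the inclusions of
$\langle\emp,R\sm\tau\rangle$ in $\langle\tau,R\rangle$ and in
$\langle\tau\cup i,R\cup i\rangle$ induce equivalences. Hence both sides
of $\varTheta$ vanish on $\langle\tau\cup i,R\cup
i\rangle\sm\langle\tau,R\rangle$, which is therefore good. This set is
the disjoint union of the $c_{p'}$ for $p'\leq p$, and adjoining them to
$\langle\tau,R\rangle$ along a linear extension of the order gives a
chain of ideals. The claim follows by induction on $p$.

Secondly, we claim that
\begin{equation}\label{block}
b_I=\{(\sigma,S):\sigma\cap I=\emp,\;I\subseteq S\}
\end{equation}
is good for every $I\subseteq V$. It is $w\sm w'$, where $w$ is defined
by $\sigma\cap I=\emp$, and $w'$ by the further condition $I\not\subseteq
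S$. On $\varPi_J(w)$, each coordinate in $I\cap J$ is equal to $1$ or at
most $-1$. So $\varPi_J(w)\sm\varPi_J(w')$ is empty unless $I\subseteq
J$, in which case it is the open and closed subset where $x_i=1$ for all
$i\in I$. This subset contracts to $\mathbf1=(1,\dots,1)$, by increasing
all coordinates at the same rate and stopping each when it reaches $1$.
Thus $H_*(\varPi_J(w),\varPi_J(w'))$ is $k$, generated by $\mathbf1$, if
$I\subseteq J$, and is zero otherwise. Since $d_j$ preserves $\mathbf1$,
we deduce that $M_J(w,w')$ is $k$ for $J=I$ and zero for all other $J$.

On the other side, $Z(w)=Z_{V\sm I}\times A^I$. So $F(w)$ fibres over
$A^I$, and $F(w')$ is the part over the fat wedge $A^I_0$ of points with
some coordinate equal to $*$. The fibre over $a$ is the homotopy fibre
of the section $z\mapsto(z,a)$ of $Z\to Z_{V\sm I}$, and $\lambda_a$
projects to the basepoint of $Z_{V\sm I}$. By Lemma \ref{sect}, the map
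$\theta_I(-,-,\mathbf1)$ is an equivalence on the fibre over every $a$.
It is therefore an equivalence of pairs
\[
N_I\times(A^I,A^I_0)\longrightarrow(F(w),F(w')),
\]
and the second claim follows.

We now prove that $\{(\sigma,S)\}$ is good by downward induction on $S$.
The set $b_S$ has least element $(\emp,S)$, and each of its other
elements has second entry strictly containing $S$. So the goodness of
\eqref{block} and the inductive hypothesis show that $\{(\emp,S)\}$ is
good. The sets \eqref{domino} then allow us to add the vertices of
$\sigma$ one at a time.
\end{proof}

Now let $K'\subseteq K$ be any subcomplex, and let
$w=\{(\sigma,S):\sigma\in K'\}$. Then $Z(w)=(CA,A)^{K'}$, and $F(w)$ is
the homotopy fibre of its inclusion in $Z$; we denote it by $F(K',K)$.
Let $L=K\cup(v*K')$ be obtained by coning off $K'$ with a new vertex
$v$. We write $\partial\varPi_I(w)\subseteq\varPi_I(w)$ for the
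subcomplex on which some coordinate equals $1$.

\begin{lem}\label{ident}
There is a natural equivalence
$\varPi_I(w)/\partial\varPi_I(w)\simeq\La(L_{I\cup v},v)$.
\end{lem}
\begin{proof}
Let $U_1\subseteq\bR^I$ be defined by the conditions $x[0]\in K'$ and
$x[t]\in K$ for $t\leq0$, and let $U_1'$ be its subspace on which some
$x_i\geq1$. Lowering the coordinates which exceed $1$ deforms
$(U_1,U_1')$ onto $(\varPi_I(w),\partial\varPi_I(w))$.

Let $U$ be the open set defined by $x^{-1}(0)\in K'$ and $x^{-1}(t)\in
K$ for $t<0$, and let $U'$ be its subspace on which some $x_i>0$. The
rescaled pairs $(\delta U_1,\delta U_1')$ lie in $(U,U')$, and increase
as $\delta$ decreases to $0$. The inclusions between them are homotopic
to rescalings, and so are equivalences. Every point of $U$ or $U'$ has a
neighbourhood in some $\delta U_1$ or $\delta U_1'$ respectively, so
each compact subset lies in one of these spaces. Hence
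$(U_1,U_1')\to(U,U')$ is an equivalence.

Finally, the sets \eqref{slice} for $L_{I\cup v}$ satisfy $D\cup U'=U$
and $D\cap U'=D'$. As they are open, the inclusions $D'\subseteq D$ and
$U'\subseteq U$ have equivalent mapping cones.
\end{proof}

\begin{thm}\label{fibre}
For any subcomplex $K'\subseteq K$, there is a homology equivalence
\[
\psi\colon\bigvee_{\emp\neq I\subseteq V}
N(V,V\sm I)_+\wedge\Si\La(L_{I\cup v},v)\wedge A^{\wedge I}
\longrightarrow\uS F(K',K),
\]
natural up to homotopy in $(K',K)$ and the $A_i$. Its source and target
are homotopy equivalent.
\end{thm}
\begin{proof}
For $I\neq\emp$, let $X_I=A^I\times\varPi_I(w)$, based at
$(*,\mathbf1)$. It carries the $2|I|$ commuting idempotents which set
$a_i=*$ or $x_i=1$; the latter preserve $\varPi_I(w)$ because $w$
imposes no condition on $S$. Setting $x_i=1$ is $d_i$ followed by a
section of $d_i$. So the common kernel of the idempotents in homology is
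$\widehat H(A^I)\otimes M_I(w,\emp)$. By Lemma \ref{ident}, $\widehat
X_I\simeq\La(L_{I\cup v},v)\wedge A^{\wedge I}$. We define $\psi$ on the
$I$th summand as the composite
\[
N_{I+}\wedge\Si\widehat X_I\xrightarrow{\;1\wedge j\;}
N_{I+}\wedge\Si X_I\simeq N_{I+}\wedge\uS X_I\longrightarrow\uS F(w),
\]
where $j$ is given by Lemma \ref{idem} and the last map is induced by
$\theta_I$.

In Proposition \ref{compare} for $(w,\emp)$, the summand $I=\emp$ is
spanned by the class of a point, and the others map into the kernel of
the augmentation. They therefore map isomorphically onto this kernel,
and the resulting isomorphism is $\psi_*$. Lemma \ref{susp} gives the
final statement.
\end{proof}

\begin{exas}\label{extwo}
If $K=2^V$, then every $N_I$ is contractible and
$F(K',K)\simeq(CA,A)^{K'}$. Raising the coordinates below $-1$
identifies $\varPi_I(w)/\partial\varPi_I(w)$, up to homotopy, with the
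polyhedral smash product of $(D^1,S^0)$ over $K'_I$, which is
$\uS|K'_I|$. Theorem \ref{fibre} then reduces to the splitting of Bahri,
Bendersky, Cohen and Gitler \cite{bbcg}. We also see that the suspension
of every finite complex occurs amongst the spaces $\La(L,v)$.

If $A_i=G$, then $F(K,\Fl(K))$ is the homotopy fibre of $\djs(K)\to
B\col G^K$, by \cite[Proposition 6.1]{prv}. Its connectivity is
estimated in \cite[Theorem 6.2]{prv}, and Theorem \ref{fibre} decomposes
its entire suspension.
\end{exas}

\section{Flag complexes and graph products}\label{flag}

For $S\subseteq V$, let $\Dis(S)$ be the flag complex whose vertices are
the subsets $J\subseteq S$ with $|J|\geq2$, and whose faces are the
families of pairwise disjoint subsets. From now on, $J$ always denotes a
set with at least two elements. We write
\[
Q_J=\La(K_J)\wedge A^{\wedge J},\qquad W_J=\Si Q_J,\qquad
Y_S=(W,*)^{\Dis(S)}.
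\]
For $R\subseteq S$ there is a retraction $Y_S\to Y_R$, and we let
$N'(S,R)=\Om\fib(Y_S\to Y_R)$.

\begin{prop}\label{onestep}
For $v\in S\subseteq V$, there are homotopy equivalences
\begin{align*}
\fib(Z_S\to Z_{S\sm v})&\;\simeq
\bigvee_{v\in J\subseteq S}N(S\sm v,S\sm J)_+\wedge W_J,\\
\fib(Y_S\to Y_{S\sm v})&\;\simeq
\bigvee_{v\in J\subseteq S}N'(S\sm v,S\sm J)_+\wedge W_J.
\end{align*}
If the $A_i$ are connected, they are natural up to homotopy in $K$ and
the $A_i$.
\end{prop}
\begin{proof}
We begin with the known description of the first fibre as a join (see
\cite{el}, for example). Let $K'\subseteq K_{S\sm v}$ be the link of $v$
in $K_S$, and let $F=F(K',K_{S\sm v})$. Since $Z_S$ is the union of
$Z_{S\sm v}\times A_v$ and $(CA,A)^{K'}\times CA_v$, the fibre is
\[
E=(PZ_{S\sm v}\times A_v)\cup(F\times CA_v).
\]
Collapsing the contractible subspace $PZ_{S\sm v}\times*$ gives the
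smash product of $A_v$ with the mapping cone of $F\subseteq PZ_{S\sm
v}$. Collapsing the path space in this cone gives an equivalence
\begin{equation}\label{join}
\kappa\colon E\longrightarrow\uS F\wedge A_v,\qquad
(\gamma,ta)\longmapsto[\gamma,t]\wedge a.
\end{equation}
Now apply Theorem \ref{fibre}, with $L=K_S$ and $J=I\cup v$, and then
Corollary \ref{indep}. If the $A_i$ are connected, then $\psi\wedge1$ is
a homology equivalence of simply connected spaces, and so is itself the
required natural equivalence.

A face of $\Dis(S)$ has at most one member containing $v$. So $Y_S$ is
the union of $Y_{S\sm v}$ and the spaces $Y_{S\sm J}\times W_J$ for
$v\in J$. The second fibre is therefore the union of $PY_{S\sm v}$ and
the spaces $\varPhi_J\times W_J$, where $\varPhi_J=\fib(Y_{S\sm J}\to
Y_{S\sm v})$. Collapsing the path space gives
$\bigvee_J\varPhi_{J+}\wedge W_J$, and Lemma \ref{sect} identifies
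$\varPhi_J$ with $N'(S\sm v,S\sm J)$.
\end{proof}

\begin{thm}\label{main}
For every $K$ and all pointed CW-complexes $A_i$, there is a homotopy
equivalence
\[
\Om(CA,A)^K\;\simeq\;\Om(W,*)^{\Dis(V)}.
\]
If the $A_i$ are connected, it is natural up to homotopy for pointed
maps of the $A_i$ and for inclusions of complexes on $V$.
\end{thm}
\begin{proof}
We prove that $N(S,R)\simeq N'(S,R)$ for all $R\subseteq S$, by
induction on $|S|$. Both spaces are contractible if $R=S$. Otherwise,
choose $v\in S\sm R$. The map $\fib(Z_S\to Z_R)\to\fib(Z_{S\sm v}\to
Z_R)$ has a section, and its homotopy fibre is $\fib(Z_S\to Z_{S\sm
v})$. The same holds for $Y$, so
\begin{align*}
N(S,R)&\simeq\Om\fib(Z_S\to Z_{S\sm v})\times N(S\sm v,R),\\
N'(S,R)&\simeq\Om\fib(Y_S\to Y_{S\sm v})\times N'(S\sm v,R).
\end{align*}
The second factors agree by the inductive hypothesis. So do the first,
by the inductive hypothesis and Proposition \ref{onestep}. Every step is
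natural when the $A_i$ are connected. The theorem is the case
$(S,R)=(V,\emp)$.
\end{proof}

Since $\Dis(V)$ is flag, we may now pass to a strict colimit of groups.

\begin{cons}\label{gamma}
Represent the $A_i$, and hence the $Q_J$, by pointed simplicial sets.
Let $\Ga_n$ be the right-angled Artin group generated by the
$n$-simplices of all the $Q_J$, other than the basepoints, in which
simplices of $Q_J$ and $Q_{J'}$ commute whenever $J\cap J'=\emp$. The
$\Ga_n$ form a simplicial group, and $\Ga(K;A)$ is its realisation.
\end{cons}

Realisation preserves finite products, and preserves colimits of groups
because it is a left adjoint \cite[Lemma 7.9]{prv}. So $\Ga(K;A)$ is the
colimit, in topological groups, of the exponential diagram over
$\Dis(V)$ whose vertex groups are free on the $Q_J$. The next lemma is a
case of the flag theorem for simplicial groups \cite{cai}.

\begin{lem}\label{bgamma}
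There is a natural homotopy equivalence $Y_V\to B\Ga(K;A)$.
\end{lem}
\begin{proof}
In simplicial degree $n$, each $W_J$ is a bouquet of circles, and their
polyhedral product is the polyhedral product of circles over the flag
complex which defines $\Ga_n$. Its canonical map to $B\Ga_n$ is an
equivalence by the theorem of Kim and Roush \cite{kr}, as stated in
\cite[Proposition 4.10]{prv}; we pass to a direct limit if there are
infinitely many generators. Realisation gives the result.
\end{proof}

\begin{thm}\label{general}
Let $(X_i,X_i')$ be pointed CW-pairs, and let $A_i$ be a CW model for
$\fib(X_i'\to X_i)$. For every simplicial complex $K$, there is a
homotopy equivalence
\[
\Om(X,X')^K\;\simeq\;\prod_{i\in V}\Om X_i\times\Ga(K;A).
\]
In particular, $\Om\djs(K)\simeq G^m\times\Ga(K;G)$ in the real,
exterior, and complex cases.
\end{thm}
\begin{proof}
We use the reduction of \cite{hst}. The homotopy fibre of
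$(X,X')^K\to\prod_iX_i$ is the polyhedral product of the cofibred pairs
$(PX_i,\fib(X_i'\to X_i))$, and so is equivalent to $(CA,A)^K$.
Multiplying the loops on the inclusions $X_i\to(X,X')^K$ gives a right
homotopy inverse after looping. Now apply Theorem \ref{main} and Lemma
\ref{bgamma}.
\end{proof}

The group $G^m\times\Ga(K;G)$ is a graph product over the flag complex
$2^V*\Dis(V)$. For $K=\partial(m)$ it is equivalent to
$G^m\times\Om\Si^{m-1}G^{\wedge m}$ by Examples \ref{exone}, in
agreement with \cite[\S6]{prv}. In the complex case we can also say
exactly what the original colimit forgets.

\begin{cor}\label{hk}
For $G=T$, the map $h_K\colon\Om\djs(K)\to\col T^K$ is equivalent to the
product of the identity of $T^m$ and the homomorphism of graph products
induced by the projections $\La(K_J)\to\pi_0\La(K_J)$.
\end{cor}
\begin{proof}
By \cite[\S6]{prv}, $h_K$ is equivalent to
$\Om\djs(K)\to\Om\djs(\Fl(K))$. By naturality, this is induced by the
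maps $\La(K_J)\to\La(\Fl(K)_J)$. They are bijective on $\pi_0$, because
the two complexes have the same $1$-skeleton. Moreover, $D(\Fl(K)_J)$ is
the complement of an arrangement of hyperplanes, so $\La(\Fl(K)_J)$ has
homology only in degree $0$ by Proposition \ref{psplit}. Replacing it by
its set of components therefore leaves the homotopy type of the simply
connected space $\Si\La(\Fl(K)_J)\wedge T^{\wedge J}$ unchanged.
\end{proof}

We turn to multiplicative structure. By Proposition \ref{onestep} and
the proof of Theorem \ref{main}, $Z$ and $Y_V$ are towers of fibrations
with sections, having the same fibres. The following result shows that
they need not be equivalent, even if we allow another graph and other
free groups.

\begin{prop}\label{notmult}
Let $K$ be the boundary of a pentagon, and let every $A_i$ be $S^0$, or
every $A_i$ be $S^1$. Then $Z$ is not homotopy equivalent to any
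polyhedral product $(\Si X,*)^L$ of suspensions.
\end{prop}
\begin{proof}
The space $Z$ is the orientable surface of genus five, or the connected
sum of five copies of $S^3\times S^4$ \cite{bp}. Its rational cohomology
has dimension $12$, and the decomposable classes span the top degree.
Suppose that $Z\simeq(\Si X,*)^L$. As products do not all vanish, $L$
has an edge $\{i,j\}$ for which the reduced rational cohomologies of
$X_i$ and $X_j$ have dimensions $b,b'\geq1$. The restriction to the
retract $\Si X_i\times\Si X_j$ is onto in cohomology, and the
decomposables of the latter have dimension $bb'$. So $b=b'=1$, and the
restriction is nonzero on the top class. By Poincar\'e duality it is
injective, although its target has dimension $4$.
\end{proof}

Nevertheless, the spaces $Q_J$ do generate $\Om Z$ multiplicatively, in
the following sense. A result of this kind for flag complexes is proved
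in \cite{pt}.

\begin{prop}\label{generate}
If the $A_i$ are connected, there is a map
$f\colon\bigvee_{J\subseteq V}W_J\to(CA,A)^K$ for which $\Om f$ has a
right homotopy inverse.
\end{prop}
\begin{proof}
Assume inductively that $f'\colon W'\to Z_{V\sm v}$ is such a map for
$K_{V\sm v}$, and let $W''=\bigvee_{J\ni v}W_J$. Replace $Z\to Z_{V\sm
v}$ by its mapping path fibration, whose fibre is the space $E$ of
\eqref{join} for $S=V$. Loops in $Z_{V\sm v}$ act on $E$ and on $\uS
F\wedge A_v$ by concatenation, and $\kappa$ commutes with these actions.
Let $g\colon W''\to\uS F\wedge A_v$ be the restriction of the
equivalence $\psi\wedge1$ to constant loops. By the definition of
$\theta_I$, the map $\psi\wedge1$ is homotopic to
$(\nu,y)\mapsto\nu\cdot g(y)$.

Define $f$ on $W'$ by $f'$ and the section, and on $W''$ by lifting $g$
to $E$. It carries the pinch map $W'\vee W''\to W'$ to our fibration,
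compatibly with sections. The homotopy fibre of the pinch map is $(\Om
W')_+\wedge W''$, and the induced map of fibres corresponds under
$\kappa$ to $(\nu,y)\mapsto\Om f'(\nu)\cdot g(y)$. Since $\Om f'$ has a
right homotopy inverse, $\psi\wedge1$ factors through this map up to
homotopy. So the map of fibres has a right homotopy inverse too. The
sections identify $\Om f$ with the product of $\Om f'$ and the loops on
the map of fibres, which completes the induction.
\end{proof}

\section{Products of looped suspensions}\label{prod}

We introduce a commuting variable $y_J$ for each vertex of $\Dis(V)$.
For a family $\beta=(\beta_J)$ of non-negative integers, we write
$y^\beta=\prod_Jy_J^{\beta_J}$ and $Q^\beta=\bigwedge_JQ_J^{\wedge\beta_J}$.
Let
\[
\mu_S=\sum_{\{J_1,\dots,J_s\}\in\Dis(S)}(-1)^s\,y_{J_1}\cdots y_{J_s},
\]
where the empty face contributes $1$. This is the M\"obius polynomial of
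Cartier and Foata \cite{cf} for the disjointness relation. The identity
\[
\mu_V=\prod_{\beta\neq0}(1-y^\beta)^{n_\beta}
\]
determines integers $n_\beta$, which are independent of $K$.

\begin{thm}\label{hilton}
Suppose that every $Q_J$ is connected, as happens when the $A_i$ are
connected or the $1$-skeleton of $K$ is complete. Then the $n_\beta$ are
non-negative, and $\Om(CA,A)^K$ is homotopy equivalent to the weak
product
\[
\prod_{\beta\neq0}\big(\Om\Si Q^\beta\big)^{n_\beta}.
\]
\end{thm}
\begin{proof}
Given non-negative integers $a_\beta$, we say that a space has {\it
type\/} $f=\prod_\beta(1-y^\beta)^{-a_\beta}$ if it is equivalent to the
weak product $\prod_\beta(\Om\Si Q^\beta)^{a_\beta}$. We use two
classical results \cite{wh}. If $N$ has type $\sum f_\beta y^\beta$,
then the James splitting shows that $\Si N_+$ is a wedge of $f_\beta$
copies of each $\Si Q^\beta$, where $Q^0=S^0$. If $g=\sum_{\beta\neq0}
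g_\beta y^\beta$, then the Hilton-Milnor theorem and Witt's identity
show that the loops on a wedge of $g_\beta$ copies of each $\Si Q^\beta$
have type $(1-g)^{-1}$.

We prove by induction on $|S|$ that $N(S,R)$ has type $\mu_R/\mu_S$. For
$v\in S\sm R$ we have
\[
\mu_S=\mu_{S\sm v}-\sum_{v\in J\subseteq S}y_J\,\mu_{S\sm J}.
\]
So Proposition \ref{onestep} and the inductive hypothesis express
$\fib(Z_S\to Z_{S\sm v})$ as a wedge for which $g=1-\mu_S/\mu_{S\sm v}$.
Its loop space has type $\mu_{S\sm v}/\mu_S$, and taking the product
with $N(S\sm v,R)$ completes the induction.
\end{proof}

For spaces of finite type, the reciprocal of the Poincar\'e series of
$\Om(CA,A)^K$ is therefore obtained from $\mu_V$ by substituting the
reduced Poincar\'e series of $Q_J$ for $y_J$. In view of Proposition
\ref{dual}, this recovers the formula of \cite{be} and its extension in
\cite{sv1}.

For the moment-angle complex we have $W_J=\Si^{|J|+1}\La(K_J)$. This
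space is $|J|$-connected and has dimension at most $2|J|$, so
Freudenthal's theorem shows that it is determined by its stable homotopy
type. By Proposition \ref{dual}, the integral homotopy type of
$\Om\djs_\bC(K)$ is thus determined by the stable homotopy types of the
complexes $\varDelta_{K_J}$, indexed by the non-faces $J$.

\begin{thm}\label{spheres}
The following conditions are equivalent, either integrally or after
localisation at any set of primes:
\begin{enumerate}
\item $\Om\ZK$ is a finite type product of spheres and loops on simply
connected spheres;
\item $\Om\ZK$ is a finite type product of loops on simply connected
spheres;
\item $\Si^{|J|+1}\La(K_J)$ is a wedge of spheres for every $J$;
\item $\varDelta_{K_J}$ is stably a wedge of spheres for every $J\notin
K$;
\item $D(K)$ is stably a wedge of spheres.
\end{enumerate}
\end{thm}
\begin{proof}
A simply connected space of finite type is a wedge of spheres precisely
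when its homology is free over the local ring of integers in question
and its Hurewicz homomorphism is onto. The same holds stably, so both
properties pass to retracts.

Theorem \ref{hilton} shows that (3) implies (2), which implies (1). If
(1) holds, then $\Si\Om\ZK$ is a wedge of spheres by the James
splitting. The suspension $W_J$ is a retract of $\Si\Om W_J$, and hence
of $\Si\Om Y_V\simeq\Si\Om\ZK$, so (3) follows.

By Freudenthal's theorem, (3) holds if and only if every $\La(K_J)$ is
stably a wedge of spheres. This is equivalent to (4) by Proposition
\ref{dual} and Examples \ref{exone}. It is equivalent to (5) by
\eqref{dsplit}, in which $\Si\La(K_J)$ is the summand given by $J$ and
the remaining singletons.
\end{proof}

When $K$ is flag, the components of $D(K)$ are convex, and we recover
the flag case of \cite{st1}. On the other hand, Examples \ref{extwo}
show that any finite complex appears, up to suspension, as some $W_J$.
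For general $K$ we obtain the following sharper form of the local
decomposition in \cite{sv1}.

\begin{cor}\label{primes}
The space $\Om\ZK$ is a product of loops on spheres after inverting the
primes $p<m/2$ and the torsion primes of $H_*(D(K);\bZ)$. It is
necessary to invert the latter, and they are at most $2^{m^{m+1}/2}$.
\end{cor}
\begin{proof}
After this localisation, each $\La(K_J)$ has free homology by
\eqref{dsplit}. For $J\notin K$, it is stably a wedge of $0$-spheres and
a complex with homology in degrees $1,\dots,m-2$. We give the latter a
minimal cell structure. Inductively, its attaching maps have components
in the stable stems $1,\dots,m-4$. These have no $p$-torsion when
$2p-3>m-4$, and so vanish. Thus condition (3) of Theorem \ref{spheres}
holds. Condition (5) shows that the torsion primes must be inverted.

Finally, $P(K)$ is a regular cell complex with at most $m^m$ cells, each
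having fewer than $2^m$ facets. By Hadamard's inequality, every minor of
a boundary matrix has absolute value at most $(2^{m/2})^{m^m}$. Each
torsion prime divides a nonzero minor.
\end{proof}

By Proposition \ref{notmult}, the multiplication on $\Om(CA,A)^K$ cannot
in general be that of a graph product of free groups. It would be
interesting to describe it by explicit commutator relations between the
$Q_J$, together with their higher homotopies.

\end{document}
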